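\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Truncated Regression by Flooring the Survival Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Daskalakis, Gouleakis, Tzamos and Zampetakis on truncated linear regression, in which a pair $(x,y)\in\R^k\times\R$ is seen only when $y$ lies in a known set $S$. Our estimator maximizes the truncated likelihood after each survival probability has been raised to a floor, and the floors are optimized together with the coefficients. The program is convex. Its error analysis consists of one scalar inequality followed by the inequalities of Jensen and Markov. It uses no stochastic gradient descent, no projection set built from the responses, and no matrix concentration.

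Under the original averaged survival assumption, the $\ell_2$ error from $n$ samples is $O(\sqrt{k/n})$ for every measurable $S$. This removes a logarithmic factor, the norm bounds on the covariates and coefficients, and the leverage condition. When $S$ is a finite union of intervals, one run of the ellipsoid method computes the estimate in polynomial time.
\end{abstract}

\section{Introduction}

Data are often recorded only when an outcome falls in a prescribed range, and an estimator that ignores this filter is biased. In \emph{truncated linear regression} the outcome is $y=w^{*T}x+\varepsilon$, with $x,w^*\in\R^k$ and $\varepsilon\sim\N(0,1)$. The pair $(x,y)$ is recorded only if $y$ belongs to a set $S\subseteq\R$, and the task is to recover $w^*$ from $n$ recorded pairs. The question comes from econometrics \cite{Tob58,Ame73,HW77}, where its treatment was asymptotic.

Daskalakis, Gouleakis, Tzamos and Zampetakis \cite{DGTZ19} gave the first efficient estimator with a finite-sample guarantee. They allow arbitrary covariates, subject to two conditions that Section~\ref{sec:model} makes precise.
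\begin{description}
\item[Assumption I:] the recorded samples had probability at least $a$ of surviving, in the sense of a weighted geometric mean taken in each direction of $\R^k$.
\item[Assumption II:] the second moment matrix of the covariates has all eigenvalues at least $b^2$, and no single sample has large leverage.
\end{description}
If also $\norm{x_i}_\infty\le B$ and $\norm{w^*}_2\le C$, their main theorem provides an estimate with
\begin{equation}\label{eq:old}
\norm{\hat w-w^*}_2\le \poly(1/a)\cdot\frac{BC}{b^2}\cdot\sqrt{\frac{k\log n}{n}}
\end{equation}
with probability $2/3$, in polynomial time when $S$ is a union of intervals.

We prove this theorem by a shorter route, and in a stronger form (Theorem~\ref{thm:main}). The error becomes $\poly(1/a)\,b^{-1}\sqrt{k/n}$, and $B$, $C$ and the leverage condition disappear. The only substantial result that we quote is the ellipsoid method, which \cite{DGTZ19} also use.

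Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:model} describes the model, and Section~\ref{sec:main} states and proves the theorem. Two elementary calculations are in Appendix~\ref{sec:app}.

\subsection{Overview of the Techniques}

Let $\alpha(t)$ be the probability that a draw from $\N(t,1)$ lands in $S$. Up to a constant, the negative log-likelihood of a response $y$ under the prediction $t$ is $\frac12(y-t)^2+\log\alpha(t)$. This is convex in $t$, but the second term can cancel the curvature of the first. For $S=[0,1]$, the sum grows only linearly.

The proof in \cite{DGTZ19} confines $w$ to a set on which this cancellation is limited. The set is defined by a matrix inequality in the residuals, and a matrix Bernstein inequality shows that it contains $w^*$. One then bounds the Hessian and the gradient variance throughout the set, constructs a sampler and a projection routine, and adapts the analysis of stochastic gradient descent without replacement from \cite{Sha16}.

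We change the loss instead, to
\[
\tfrac12(y-t)^2+\log\max\{\alpha(t),e^{-u}\}.
\]
This function is jointly convex in $(t,u)$. It equals the negative log-likelihood when $\alpha(t)\ge e^{-u}$, and it is never smaller than the squared loss minus $u$. The likelihood supplies quadratic growth near the true prediction, and the squared loss supplies it far away. If every sample has survival probability at least $a$, we may fix all floors at $a$ and minimize over $w$ with no constraint.

Under Assumption~I, individual survival probabilities may be tiny, and we do not know which ones are. However, the assumption is a linear matrix inequality in their logarithms. We therefore give each sample its own variable $u_i$ and impose that inequality on $u$. The truth is then feasible \emph{by assumption}, so there is no concentration to prove. The noise enters the objective through a single linear term, and a second moment bound controls it.

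\subsection{Further Related Work}

The closest idea is the switching gradient of Plevrakis \cite{Ple21}. His online Newton method follows the truncated likelihood when the current survival probability is large, and the squared loss when it is small. The gradient of our loss makes the same switch. What we add is to express the switch as one convex function and to make its thresholds variables of the program. His result covers dependent data and needs only an oracle for $S$ to run in polynomial time. Its error depends on the number of samples with small survival probability, which Assumption~I does not bound.

We also reuse ideas from \cite{DGTZ18,DGTZ19}. The moment bounds in Lemma~\ref{lem:moments} are variants of theirs, and we prove them here. Applying Jensen's inequality with weights proportional to $(v^Tx_i)^2$ comes from the Hessian bound in \cite{DGTZ19}. Comparing the objective at the estimate with its value at the truth is the standard basic inequality of $M$-estimation; see \cite{vdG00}.

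Other work treats different versions of the problem. Daskalakis, Rohatgi and Zampetakis \cite{DRZ20} study sparse coefficients with Gaussian covariates and, as we do, analyze the minimizer separately from the algorithm that finds it. Daskalakis, Stefanou, Yao and Zampetakis \cite{DSYZ21} allow unknown noise variance, assuming a lower bound on every survival probability. Kouridakis, Mehrotra, Kalavasis and Caramanis \cite{KMKC26} allow unknown $S$ with i.i.d.\ sub-Gaussian covariates. They also recover the $\sqrt{k/n}$ scaling for known $S$ under their assumptions, and remark that this extends to fixed covariates. These three papers all use projected stochastic gradient descent.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation.} For $V\succ0$ we write $\norm{v}_V=\sqrt{v^TVv}$. The all-ones vector is $\one$, inequalities between vectors are coordinatewise, and $s_+=\max\{s,0\}$. The closed Euclidean ball with center $p$ and radius $\rho$ is $\Ball(p,\rho)$.

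\smallskip\noindent\textbf{Truncated Gaussian Distribution.} Let $\phi$ and $\Phi$ be the standard normal density and distribution function. For a measurable set $S\subseteq\R$ of positive measure, $\N(t,1,S)$ denotes $\N(t,1)$ conditioned on $S$.

\smallskip\noindent\textbf{Access to the Set.} A membership oracle reports whether a given number lies in $S$. A union of intervals is specified by its endpoints, which may be infinite. The data are real numbers, so we charge unit time for an arithmetic operation, a comparison, a square root or a logarithm.

\section{Truncated Linear Regression Model}\label{sec:model}

As in the analysis of \cite{DGTZ19}, we condition on the covariates of the recorded samples. Thus $x_1,\dots,x_n\in\R^k$ are arbitrary fixed vectors, and the responses are independent with
\begin{equation}\label{eq:model}
y_i\sim\N(w^{*T}x_i,1,S).
\end{equation}
We write $V=\sum_i x_ix_i^T$.

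\begin{definition}[\textsc{Survival Probability}]
Let $\alpha(t)=\int_S\phi(z-t)\,dz\in(0,1]$. The survival probability of sample $i$ is $\alpha(w^{*T}x_i)$, and we put $u_i^*=-\log\alpha(w^{*T}x_i)\ge0$.
\end{definition}

\begin{assumption}[\textsc{Averaged Survival}]\label{as:surv}
For a known $a\in(0,1]$, we have $\sum_i u_i^*\,x_ix_i^T\preceq\log(1/a)\,V$.
\end{assumption}

\begin{assumption}[\textsc{Thickness}]\label{as:thick}
For some $b>0$, we have $\frac1nV\succeq b^2I$.
\end{assumption}

Assumption~\ref{as:surv} is Assumption~1 of \cite{DGTZ19}. Their Assumption~2 consists of ours together with the leverage condition $V\succeq\log(k)\,x_ix_i^T$ for all $i$, which we do not need.

\section{Estimating the Regression Coefficients}\label{sec:main}

\begin{theorem}\label{thm:main}
Suppose that the samples follow \eqref{eq:model} and that Assumptions~\ref{as:surv} and~\ref{as:thick} hold. There is an algorithm that, given the samples, $a$, and a membership oracle for $S$, outputs $\hat w$ such that with probability at least $2/3$,
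\[
\norm{\hat w-w^*}_2\le\frac{c}{a^{7}}\cdot\frac1b\cdot\sqrt{\frac kn},
\]
where $c$ is an absolute constant. If $S$ is a union of $r$ intervals, the algorithm is deterministic and runs in time $\poly(n,k,r,\log(1/a))$.
\end{theorem}

This contains Theorem~1 of \cite{DGTZ19}. Indeed, if $\norm{x_i}_\infty\le B$ for all $i$, then $b^2\le V_{11}/n\le B^2$. Hence $1/b\le BC/b^2$ for any norm bound $C\ge1$, and more generally whenever $BC\ge b$. So \eqref{eq:old} follows for all $n\ge2$.\footnote{A normalization such as $C\ge1$ is implicit in \eqref{eq:old}, which is false for arbitrarily small $C$. Take $k=1$, $S=\R$, $x_i=B=b=1$, $a=1/2$ and $C=1/(10\sqrt n)$. By Pinsker's inequality, the laws of the data under $w^*=C$ and $w^*=-C$ are within $1/10$ in total variation. No estimator then has error below $C$ with probability $2/3$ under both, while the right side of \eqref{eq:old} is $o(C)$.}

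\subsection{Convex Minimization with Oracles}

We use the ellipsoid method in the following form. It is the cited theorem with the inner radius and the accuracy both set to $1$.

\begin{theorem}[Theorem 4.3.13 of \cite{GLS88}]\label{thm:gls}
Let $K\subseteq\R^d$ be a compact convex set given by a membership oracle, a rational point $p_0$ and an integer $R$ with $\Ball(p_0,1)\subseteq K\subseteq\Ball(0,R)$. Let $f:\R^d\to\R$ be a convex function given by an oracle that, for rational $p$ and $\eta>0$, returns a rational number within $\eta$ of $f(p)$. A deterministic algorithm finds a point $\hat p$ at distance at most $1$ from $K$ such that
\[
f(\hat p)\le f(p)+1\qquad\text{whenever }\Ball(p,1)\subseteq K.
\]
It runs in oracle-polynomial time in $d$, $\log R$ and the encoding length of $p_0$. In particular, its queries are polynomial in number and length, with the usual convention that answers have polynomial length.
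\end{theorem}

\subsection{Outline of Proof of Theorem~\ref{thm:main}}

\begin{definition}[\textsc{Floored Likelihood}]
For $t,u,y\in\R$ let
\[
\ell(t,u;y)=\tfrac12(y-t)^2+\max\{\log\alpha(t),-u\}.
\]
The objective and the set of admissible floors at level $L\ge0$ are
\[
F(w,u)=\sum_i\ell(w^Tx_i,u_i;y_i),\qquad
\U_L=\Big\{u\ge0:\ \sum_iu_i\,x_ix_i^T\preceq L\,V\Big\}.
\]
\end{definition}

The set $\U_L$ is convex, and Assumption~\ref{as:surv} says that $u^*\in\U_{\log(1/a)}$. The function $\ell$ is nonincreasing in $u$. It is also convex in $(t,u)$, because it is the maximum of $\frac12(y-t)^2-u$ and
\[
\tfrac12(y-t)^2+\log\alpha(t)=\tfrac12y^2-yt+\log\int_Se^{tz}\phi(z)\,dz,
\]
and the last term is convex by H\"older's inequality.

Our estimator approximately minimizes $F$ over $\R^k\times\U_L$ for a suitable $L=O(1+\log(1/a))$. The proof has three steps.
\begin{enumerate}
\item Section~\ref{sec:growth} shows that the loss of one sample grows quadratically away from the truth, apart from a linear noise term.
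\item Section~\ref{sec:stat} sums this inequality and concludes that every near-minimizer is accurate. This completes the statistical argument.
\item Sections~\ref{sec:bounded} and~\ref{sec:proof} find a near-minimizer using Theorem~\ref{thm:gls}.
\end{enumerate}

\subsection{Quadratic Growth of the Loss}\label{sec:growth}

In this subsection, fix $\mu\in\R$ and let $Y\sim\N(\mu,1,S)$, $m=\E Y$ and $\lambda=-\log\alpha(\mu)$. We need two moment bounds, proved in Appendix~\ref{sec:app-moments}.

\begin{lemma}\label{lem:moments}
We have $\E(Y-\mu)^2\le4\lambda+2$ and $\E|Y-m|\ge e^{-\lambda}/2$.
\end{lemma}

\begin{lemma}\label{lem:growth}
For all $\delta,y\in\R$ and $u\ge0$,
\[
\ell(\mu+\delta,u;y)-\ell(\mu,\lambda;y)\ \ge\ \frac{e^{-2\lambda-u}}{48}\,\delta^2-(y-m)\,\delta .
\]
\end{lemma}

\begin{proof}
Let $\beta=m-\mu$. Since $\ell(\mu,\lambda;y)=\frac12(y-\mu)^2-\lambda$, the left side equals $G-(y-m)\delta$, where
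\[
G=\tfrac12\delta^2-\beta\delta+\lambda+\max\{\log\alpha(\mu+\delta),-u\}.
\]
We bound $G$ using one branch of the maximum in each of two cases.

\smallskip\noindent\textbf{Case $\delta^2\ge8(3\lambda+2+u)$.} By Lemma~\ref{lem:moments}, $\beta^2\le4\lambda+2$, so $\beta\delta\le\frac14\delta^2+4\lambda+2$. The branch $-u$ gives
\[
G\ge\tfrac14\delta^2-(3\lambda+2+u)\ge\tfrac18\delta^2 .
\]

\noindent\textbf{Case $\delta^2<8(3\lambda+2+u)$.} Shifting the Gaussian density gives $\alpha(\mu+\delta)=e^{-\lambda}\,\E e^{\delta(Y-\mu)-\delta^2/2}$. The other branch therefore yields $G\ge\log\E e^Z$, where $Z=\delta(Y-m)$. As $\E Z=0$, Lemma~\ref{lem:moments} gives $\E Z_+=\frac12\E|Z|\ge|\delta|e^{-\lambda}/4$. From $e^s\ge1+s+\frac12s_+^2$ we get
\[
\E e^Z\ge1+\tfrac12(\E Z_+)^2\ge1+\frac{\delta^2}{32e^{2\lambda}} .
\]
Since $\log(1+s)\ge s/(1+s)$ for $s\ge0$,
\[
G\ge\frac{\delta^2}{32e^{2\lambda}+\delta^2}
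\ge\frac{\delta^2}{32e^{2\lambda}+16(1+2\lambda+u)}
\ge\frac{\delta^2}{48e^{2\lambda+u}}.\qedhere
\]
\end{proof}

\subsection{Accuracy of Near-Minimizers}\label{sec:stat}

\begin{theorem}\label{thm:stat}
Suppose that $V\succ0$ and $u^*\in\U_L$. With probability at least $3/4$, every $(w,u)\in\R^k\times\U_L$ with $F(w,u)\le F(w^*,u^*)+1$ satisfies
\[
\norm{w-w^*}_V\le240\,e^{3L}\sqrt{(L+1)k}.
\]
\end{theorem}

\begin{proof}
Let $g=\sum_i(y_i-\E y_i)\,x_i$. By independence and Lemma~\ref{lem:moments},
\[
\E\,gg^T=\sum_i\mathrm{Var}(y_i)\,x_ix_i^T\preceq\sum_i(4u_i^*+2)\,x_ix_i^T\preceq(4L+2)V .
\]
Hence $\E\norm{g}_{V^{-1}}^2\le(4L+2)k$. By Markov's inequality, $\norm{g}_{V^{-1}}\le4\sqrt{(L+1)k}$ with probability at least $3/4$. Assume that this event occurs.

Take $(w,u)$ as in the statement and let $s=\norm{w-w^*}_V$. We may assume $s\ge1$. Put $\delta_i=(w-w^*)^Tx_i$. The weights $p_i=\delta_i^2/s^2$ sum to $1$. Testing the matrix inequality that defines $\U_L$ on the vector $w-w^*$ gives $\sum_ip_iu_i\le L$ and $\sum_ip_iu_i^*\le L$. Summing Lemma~\ref{lem:growth} over the samples, and then applying the inequalities of Jensen and Cauchy--Schwarz, we obtain
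\[
1\ \ge\ F(w,u)-F(w^*,u^*)
\ \ge\ \frac{s^2}{48}\sum_ip_i\,e^{-2u_i^*-u_i}-g^T(w-w^*)
\ \ge\ \frac{e^{-3L}}{48}\,s^2-\norm{g}_{V^{-1}}\,s .
\]
Dividing by $s\ge1$ gives $e^{-3L}s/48\le\norm{g}_{V^{-1}}+1\le5\sqrt{(L+1)k}$.
\end{proof}

\subsection{Bounded Floors and Evaluation of the Objective}\label{sec:bounded}

Assumption~\ref{as:surv} allows $u_i^*$ to be arbitrarily large when $x_i$ is very short. We discard such samples so that the floors have polynomial size. Define
\[
h_i=x_i^TV^{-1}x_i,\qquad J=\{i:\ h_i\ge1/(2n)\},\qquad V_J=\sum_{i\in J}x_ix_i^T .
\]

\begin{lemma}\label{lem:discard}
We have $V_J\succeq V/2$. If $u\ge0$ and $\sum_{i\in J}u_i\,x_ix_i^T\preceq L\,V_J$, then $u_i\le2nL$ for all $i\in J$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $x_ix_i^T\preceq h_iV$, so $V-V_J\preceq\sum_{i\notin J}h_iV\preceq V/2$. For the second claim, test $u_ix_ix_i^T\preceq LV$ on the vector $V^{-1}x_i$ to get $u_ih_i^2\le Lh_i$.
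\end{proof}

With bounded floors, an additive approximation to $\alpha$ is enough to evaluate the loss. Appendix~\ref{sec:app-eval} proves the following.

\begin{lemma}\label{lem:eval}
Let $t\in\R$, $T\ge1$ and $\eta,\gamma\in(0,1)$. The number $\max\{\log\alpha(t),-T\}$ can be computed to within $\eta$
\begin{enumerate}
\item[(a)] with probability at least $1-\gamma$, using finitely many membership queries to $S$;
\item[(b)] deterministically in time $\poly(r,T,\log(1/\eta))$, if $S$ is a union of $r$ intervals.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Keep only the samples in $J$. This choice depends only on the covariates, so the retained responses still follow \eqref{eq:model}. In this subsection $F$, $u^*$ and the sets $\U_L$ are formed from the retained samples, with $V_J$ in place of $V$. Set
\[
L=\lceil2\log(1/a)\rceil,\qquad T=2n(L+2).
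\]
Assumption~\ref{as:surv} and Lemma~\ref{lem:discard} give $u^*\in\U_L$, and $u\le T\one$ for every $u\in\U_{L+2}$.

\smallskip\noindent\textbf{The program.} Let $w_0=V_J^{-1}\sum_{i\in J}y_ix_i$ be the least squares solution. Compute $W$ with $W^TV_JW=I$ by Cholesky factorization, and write $w(z)=w_0+Wz$. By Pythagoras, $\frac12\sum_{i\in J}(y_i-w(z)^Tx_i)^2=c_0+\frac12\norm z_2^2$ for a constant $c_0$. Define
\begin{equation}\label{eq:program}
f(z,u)=\tfrac12\norm z_2^2+\sum_{i\in J}\max\{\log\alpha(w(z)^Tx_i),-u_i,-T\},\qquad
K=\Ball(0,nT)\times\U_{L+2}.
\end{equation}
The function $c_0+f$ is the sum over $i\in J$ of the larger of $\ell(w(z)^Tx_i,u_i;y_i)$ and $\ell(w(z)^Tx_i,T;y_i)$. Thus $f$ is convex, and
\begin{equation}\label{eq:compare}
F(w(z),u)\le c_0+f(z,u),\qquad\text{with equality if }u\le T\one .
\end{equation}
Also $\Ball((0,\one),1)\subseteq K\subseteq\Ball(0,2nT)$. Apply Theorem~\ref{thm:gls} to $f$ and $K$, call its output $(\hat z,\hat u)$, and return $\hat w=w(\hat z)$.

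\smallskip\noindent\textbf{The oracles.} Membership in $K$ reduces to a positive semidefiniteness test, which Gaussian elimination performs. To evaluate $f$ within $\eta$, use Lemma~\ref{lem:eval} on each term with accuracy $\eta/(2n)$, and round the total to a nearby rational. For a union of $r$ intervals, part (b) gives total running time $\poly(n,k,r,\log(1/a))$. For general $S$, use part (a) with $\gamma=2^{-j}/12$ at its $j$-th invocation, and halt the method if it exceeds its step bound. All answers are then valid with probability at least $11/12$. Assume from now on that they are.

\smallskip\noindent\textbf{The output is a near-minimizer.} Let $z^*$ satisfy $w(z^*)=w^*$, and put $u^\circ=u^*+\one$. Let $z^\circ$ be whichever of $0$ and $z^*$ gives the smaller value of $f(\cdot,u^\circ)$. Then
\[
\tfrac12\norm{z^\circ}_2^2-nT\le f(z^\circ,u^\circ)\le f(0,u^\circ)\le0,
\]
so $\norm{z^\circ}_2\le\sqrt{2nT}\le nT-1$, because $nT\ge4$. Every $u\in\Ball(u^\circ,1)$ satisfies $u^*\le u\le u^*+2\cdot\one$ and hence lies in $\U_{L+2}$. Therefore $\Ball((z^\circ,u^\circ),1)\subseteq K$, and Theorem~\ref{thm:gls} gives
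\[
f(\hat z,\hat u)\le f(z^\circ,u^\circ)+1\le f(z^*,u^\circ)+1 .
\]
Using \eqref{eq:compare} on both sides, and the monotonicity of $F$ in $u$, we get
\[
F(\hat w,\hat u+\one)\le F(\hat w,\hat u)\le F(w^*,u^\circ)+1=F(w^*,u^*)+1 .
\]
The equality holds because lowering a floor below the true survival probability does not change the loss at $w^*$. Finally, $\hat u$ is within distance $1$ of some $u'\in\U_{L+2}$. Thus $u'\le\hat u+\one\le u'+2\cdot\one$, and so $\hat u+\one\in\U_{L+4}$.

\smallskip\noindent\textbf{The error.} Apply Theorem~\ref{thm:stat} to the retained samples at level $L+4\le2\log(1/a)+5$. With overall probability at least $3/4-1/12=2/3$, we obtain $\norm{\hat w-w^*}_{V_J}=O(a^{-7}\sqrt k)$. Since $V_J\succeq V/2\succeq(nb^2/2)\,I$, the theorem follows. \qed

\subsection{Full Description of the Algorithm}

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Input:} samples $(x_i,y_i)_{i\le n}$, the parameter $a$, and access to $S$.
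\begin{enumerate}
\item Compute $V=\sum_ix_ix_i^T$ and discard each sample with $x_i^TV^{-1}x_i<1/(2n)$.
\item From the remaining samples, compute the least squares solution $w_0$ and a matrix $W$ with $W^TV_JW=I$.
\item With $L=\lceil2\log(1/a)\rceil$ and $T=2n(L+2)$, run the algorithm of Theorem~\ref{thm:gls} on \eqref{eq:program}, evaluating $f$ by Lemma~\ref{lem:eval}. Let $(\hat z,\hat u)$ be the result.
\item Return $\hat w=w_0+W\hat z$.
\end{enumerate}
\end{minipage}}
\end{center}

\appendix
\section{Deferred Proofs}\label{sec:app}

\subsection{Proof of Lemma~\ref{lem:moments}}\label{sec:app-moments}

The density of $Y$ at $y$ is at most $e^\lambda\phi(y-\mu)$. By Jensen's inequality,
\[
\exp\big(\tfrac14\E(Y-\mu)^2\big)\le\E e^{(Y-\mu)^2/4}\le e^\lambda\int_\R e^{s^2/4}\phi(s)\,ds=\sqrt2\,e^\lambda ,
\]
which gives the first bound. The density is also at most $e^\lambda/2$, so $\Pr(|Y-m|\le s)\le se^\lambda$. Hence
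\[
\E|Y-m|\ge\int_0^{e^{-\lambda}}(1-se^\lambda)\,ds=e^{-\lambda}/2 .
\]
\qed

\subsection{Proof of Lemma~\ref{lem:eval}}\label{sec:app-eval}

The map $p\mapsto\log\max\{p,e^{-T}\}$ is $e^T$-Lipschitz, so it suffices to find $\alpha(t)$ within $\eta e^{-T}$.

For (a), draw at least $e^{2T}/(\eta^2\gamma)$ points from $\N(t,1)$ and take the fraction that lie in $S$. Chebyshev's inequality bounds the failure probability by $\gamma$.

For (b), merge overlapping intervals. Then $\alpha(t)$ is a signed sum of at most $2r$ values of $\Phi$, and each is needed within $2^{-q}$ for an integer $q=O(T+\log(r/\eta))$. If $|s|>2\sqrt q$, then $\Phi(s)$ is within $e^{-2q}$ of $0$ or $1$. Otherwise we use the series
\[
\Phi(s)=\frac12+\frac1{\sqrt{2\pi}}\sum_{j\ge0}\frac{(-1)^js^{2j+1}}{2^j\,j!\,(2j+1)} .
\]
Its $j$-th term has absolute value at most $2\sqrt q\,(2eq/j)^j$ for $j\ge1$, so $O(q)$ terms suffice. \qed

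\end{document}
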